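# Design-Based Inference under Biased-Coin Minimization: Normal Approximation with Many Small Centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimization is often used in trials with many small centres. Yet the distribution theory for the usual unweighted statistics assumes a fixed number of strata and identically distributed participants. We remove both assumptions for two-arm biased-coin minimization with the quadratic imbalance criterion. The design may combine ordinary factors with sparse factors, whose number of levels is of the order of the sample size $n$ or larger. Conditional on the baseline sequence, we prove one normal approximation bound that holds simultaneously for all linear statistics of the assignments. For bounded nondegenerate scores its rate is $n^{-1/2+\varepsilon}$, which is optimal up to $n^\varepsilon$. We also give a variance estimator for the difference in means that needs no outcome model and no estimate of any centre effect. The resulting interval is asymptotically conservative for the sample average effect under arbitrary time trends in the outcomes. Under independent sampling it is asymptotically exact for the population average effect.

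## 1. Introduction

A multicentre trial may recruit only a few participants at each site. Stratifying jointly on centre and the prognostic factors is then impractical, and investigators turn to the minimization method of Pocock and Simon (1975). Each assignment depends on the current imbalances in the participant's centre and prognostic groups. Dependence therefore passes between centres, and it persists because a centre keeps its imbalance until its next participant arrives.

For complete randomization, inference can be justified by the assignment mechanism alone. With the potential outcomes held fixed, the difference in means is approximately normal and its variance can be estimated conservatively (Neyman, 1923; Li and Ding, 2017). A corresponding theorem for minimization would be useful because centre effects and time trends are hard to model.

Existing theory takes other routes. Hu and Zhang (2020) proved positive recurrence of the marginal imbalances and asymptotic normality of the stratum imbalances. Inference has been developed by Ma et al. (2015, 2024), Ye et al. (2022) and Zhao et al. (2024). These papers assume independent, identically distributed participants and a design of fixed dimension. Sengupta et al. (2025) and Li and Zhao (2026) give design-based results for adaptive experiments. Their estimators use inverse conditional assignment probabilities, which produce a martingale that the difference in means lacks.

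Growing dimension has been a recognized obstacle. Xin et al. (2024) allow a diverging number of strata but leave their conditions unverified for minimization. Tao and Zhang (2026) obtain normal limits with $o(n)$ features for rules whose feedback weakens during the trial. For feedback of constant strength, as in minimization, they leave open the high-dimensional behaviour of the imbalance in covariates not used by the design. We solve this problem when the dimension grows through sparse factor levels, and we do so in the design-based setting.

The paper makes three contributions. First, we prove a quantitative conditional central limit theorem that is uniform over all score vectors. To our knowledge, this is new even for a fixed number of strata. Second, we obtain the analogue of Neyman's variance estimator, with the same asymptotic bias as under complete randomization. Third, we show that the conditional variance concentrates under independent sampling, which gives asymptotically exact inference for the population effect.

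The proofs compare several allocation paths on a common baseline sequence. We use the perturbative form of Stein's method (Chatterjee, 2008; Chen and Röllin, 2010), a drift argument of the type used by Hu and Zhang (2020), and splitting (Athreya and Ney, 1978; Nummelin, 1978). The main new step shows that the effects of separate changes to the randomization rarely interact, although each can last until the end of the trial.

Section 2 defines the design and the estimators, and Section 3 states the results. Section 4 treats computation and Section 5 the remaining limitations. The appendices contain the proofs.

## 2. Allocation rule and estimators

### 2.1 Minimization with ordinary and sparse factors

Participant $i$ has baseline profile $X_i=(S_i,C_{i1},\ldots,C_{iF})$ and treatment sign $Z_i\in\{-1,1\}$. Here $S_i\in\{1,\ldots,J\}$ is the joint stratum of the ordinary factors, and $C_{if}$ is the level of sparse factor $f$. A trial with many centres has $F=1$, and the classical setting has $F=0$. Write $X=(X_1,\ldots,X_n)$.

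Let $a(s)\in\{0,1\}^d\setminus\{0\}$ indicate the ordinary groups to be balanced that contain stratum $s$. These may be margins, strata or the whole trial. For positive weights $w_h$ and $w'_f$, let $\langle u,u'\rangle=\sum_hw_hu_hu'_h$, with norm $\|\cdot\|$, and define
$$
U_i=\sum_{j\le i}Z_ja(S_j),\qquad
\Lambda_i=\langle U_{i-1},a(S_i)\rangle+\sum_{f=1}^Fw'_f\sum_{j<i}Z_j\mathbf 1(C_{jf}=C_{if}).
$$
The weighted sums of squared imbalances under the two candidate assignments differ by $4\Lambda_i$. The allocation rule is
$$
P(Z_i=1\mid X,Z_1,\ldots,Z_{i-1})=g(\Lambda_i).
$$
We assume that, for some $g_0,\beta,x_0>0$,
$$
g(-x)=1-g(x),\qquad g_0\le g(x)\le\tfrac12\quad(x\ge0),\qquad g(x)\le\tfrac{1-\beta}2\quad(x\ge x_0).
$$
This includes the biased coin of Efron (1971) with any probability in $(1/2,1)$, Pocock–Simon minimization with the variance criterion, and the design of Hu and Hu (2012).

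Given $X$, the vectors $Z$ and $-Z$ have the same law, so $E(Z\mid X)=0$. For scores $q\in\mathbb R^n$, put
$$
W(q)=\sum_iq_iZ_i,\qquad \Sigma=E(ZZ^\top\mid X),\qquad \sigma^2(q)=q^\top\Sigma q.
$$
Every sign vector has positive probability, so $\sigma(q)>0$ for $q\ne0$.

### 2.2 Difference in means and its variance

Let $A_i=(Z_i+1)/2$. The potential outcomes $Y_i(0),Y_i(1)$ may depend arbitrarily on $X$, but are independent of $Z$ given $X$. Let $\mathcal O_n$ be the $\sigma$-field generated by $X$ and all potential outcomes. With $\bar Y(a)=n^{-1}\sum_iY_i(a)$, define
$$
\Delta_n=\bar Y(1)-\bar Y(0),\qquad e_i(a)=Y_i(a)-\bar Y(a),
$$
$$
\bar e_i=\tfrac12\{e_i(1)+e_i(0)\},\qquad \delta_i=e_i(1)-e_i(0).
$$

Let $\bar Y_a$ be the observed mean among the $n_a$ participants in arm $a$, taken as zero if $n_a=0$. Put $\widehat\Delta=\bar Y_1-\bar Y_0$ and $\widehat e_i=Y_i(A_i)-\bar Y_{A_i}$. We estimate the variance of $\widehat\Delta$ by $4\widehat V/n^2$, where
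$$
\widehat V=\sum_i\widehat e_i^{\,2}+\sum_{i\ne j}\frac{\Sigma_{ij}\,\widehat e_i\widehat e_j}{1+\Sigma_{ij}Z_iZ_j}. \tag{2.1}
$$
This is a Horvitz–Thompson construction, as in Aronow and Samii (2017). Indeed, for $i\ne j$, symmetry and the bounds on $g$ give
$$
P(Z_i=z,Z_j=z'\mid X)=\tfrac14(1+zz'\Sigma_{ij})\ge g_0/2. \tag{2.2}
$$
With $z_\gamma$ the standard normal quantile, the confidence interval is
$$
I_n=\Big[\widehat\Delta\pm 2z_{1-\alpha/2}\max(\widehat V,0)^{1/2}/n\Big].
$$

## 3. Asymptotic theory

We impose two conditions on recruitment, with constants $L_0$, $\pi_0>0$ and $\lambda$.

**(R1)** For $0\le i\le n-L_0$, given $X_1,\ldots,X_i$, the probability that every stratum occurs among $S_{i+1},\ldots,S_{i+L_0}$ is at least $\pi_0$.

**(R2)** For every $i\le n$, every nonempty $\mathcal A\subseteq\{1,\ldots,F\}$ and all levels $c_f$,
$$
P(C_{if}=c_f\text{ for all }f\in\mathcal A\mid X_1,\ldots,X_{i-1})\le(\lambda/n)^{|\mathcal A|}.
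$$

These constants, together with $J$, $F$, $a$, the weights and $g$, do not depend on $n$. The law of $X$ is otherwise unrestricted.

For independent participants and $F=1$, it suffices that the stratum probabilities are bounded below and that each centre has probability at most $\lambda/n$. The case mix may differ between centres and change over time. For $F=0$, the conditions also cover every deterministic sequence in which each stratum recurs with bounded gaps.

Theorem 3.1 is the basic approximation. Theorem 3.2 applies it to the sample average effect, and Theorem 3.3 to the population effect. The first two are proved in Appendix C and the third in Appendix D. We write $d_{\rm W}$ for the 1-Wasserstein distance and $d_{\rm BL}$ for the bounded-Lipschitz distance.

**Theorem 3.1.** *Under (R1) and (R2), there is a function $H_n=H_n(X)$, with $EH_n\le C_\varepsilon n^\varepsilon$ for every $\varepsilon>0$, such that simultaneously for all $q\ne0$,*
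$$
d_{\rm W}\Big(\mathcal L\{W(q)/\sigma(q)\mid X\},\,N(0,1)\Big)\le H_n\frac{n\|q\|_\infty^3}{\sigma^3(q)},
\qquad
\sigma^2(q)\le nH_n\|q\|_\infty^2. \tag{3.1}
$$

For bounded scores with $\sigma^2(q)$ of order $n$, the error is $O_P(n^{-1/2+\varepsilon})$. The exponent $1/2$ cannot be improved, because integer scores put $W/\sigma$ on a lattice of spacing $1/\sigma$.

**Theorem 3.2.** *Suppose (R1) and (R2) hold and $M_n=\max_{i,a}|e_i(a)|=O_P(n^\kappa)$ for some $0\le\kappa<1/6$. Let $v_n=\sigma^2(\bar e)+\frac14\sum_i\delta_i^2$. Then*
$$
d_{\rm BL}\Big(\mathcal L\{\sqrt n(\widehat\Delta-\Delta_n)\mid\mathcal O_n\},\,N\{0,4\sigma^2(\bar e)/n\}\Big)\xrightarrow{p}0,
\qquad
\frac{\widehat V-v_n}{n}\xrightarrow{p}0.
$$
*If also $P(v_n\ge cn)\to1$ for some $c>0$, then*
$$
P(\Delta_n\in I_n\mid\mathcal O_n)\ge1-\alpha-o_P(1).
$$
*This coverage probability tends to $1-\alpha$ when, in addition, $\sum_i\delta_i^2=o_P(n)$.*

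Thus $4\widehat V/n^2$ exceeds the asymptotic variance by $n^{-2}\sum_i\delta_i^2$. This is Neyman's term for unobservable effect heterogeneity.

**Theorem 3.3.** *Suppose (R1) and (R2) hold and participants are independent and identically distributed, with a law that may depend on $n$.*

*(a) Let $q_i$ be a uniformly bounded additional covariate of participant $i$, independent of $Z$ given $X$. Then $\operatorname{Var}\{\sigma^2(q)\}\le C_\varepsilon n^{1+\varepsilon}$. If $\operatorname{Var}W(q)\ge cn$ for some $c>0$, then*
$$
W(q)/\{\operatorname{Var}W(q)\}^{1/2}\xrightarrow{d}N(0,1).
$$

*(b) Let the outcomes be uniformly bounded, with $E\operatorname{Var}\{Y_i(1)+Y_i(0)\mid X_i\}\ge c>0$. For $\Delta=E\{Y_i(1)-Y_i(0)\}$,*
$$
\frac{n(\widehat\Delta-\Delta)}{2\widehat V^{1/2}}\xrightarrow{d}N(0,1),
\qquad P(\Delta\in I_n)\to1-\alpha.
$$

Because (3.1) holds for all scores at once, it also applies to scores computed after the trial.

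**Corollary 3.4.** *Assume (R1) and (R2). Let $q$ be any function of the observed data, possibly including the observed assignments. Suppose $\|q\|_\infty=O_P(n^\kappa)$ for some $\kappa<1/6$ and $P\{\sigma^2(q)\ge cn\}\to1$ for some $c>0$. Let $Z^*$ be regenerated from the design given $X$. Then the distribution function of $q^\top Z^*/\sigma(q)$, given the data, converges uniformly in probability to the standard normal distribution function.*

The size condition holds for normalized Wilcoxon scores and for log-rank scores, which are $O(\log n)$.

Some condition such as (R1) is needed. Take two factors with weights 1 and 3 and Efron's coin with probability $p$. Let the first two participants lie in stratum $(1,2)$ and all others in stratum $(1,1)$, and take $q_i=(-1)^i$.

On the event $Z_1=Z_2=1$, the values $\Lambda_3,\Lambda_5,\ldots$ form a positive recurrent chain on $2+8\mathbb Z$. For odd $i\ge3$, the conditional mean of $Z_{i+1}-Z_i$ is $2p(2p-1)$ when $\Lambda_i=2$, and zero otherwise. Hence $W(q)/n$ tends to a positive constant on this event. By symmetry, it tends to the opposite constant when $Z_1=Z_2=-1$, and to zero when $Z_1\ne Z_2$. The limit law therefore has three atoms.

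## 4. Computation of the variance estimator

The matrix $\Sigma$ involves no outcomes. It can be estimated by simulating the allocation, as Zhao et al. (2024) do for the stratum imbalances. Generate $B$ independent paths on the observed baseline sequence, and let $\widehat\Sigma$ be the average of their outer products. The same matrix serves every endpoint.

For bounded outcomes and $B\ge n^{1+c}$ with $c>0$, using $\widehat\Sigma$ changes (2.1) by $o_P(n)$. To see this, note that $\max_{i,j}|\widehat\Sigma_{ij}-\Sigma_{ij}|=o_P(1)$ by Hoeffding's inequality. By (2.2), a first-order expansion of (2.1) in $\widehat\Sigma-\Sigma$ therefore has remainder $O_P(n^2/B)$.

Given the data, the linear term is a centered average of $B$ independent variables of the form
$$
(\widehat e^\top Z^*)^2+O\Big(\sum_{i,j}|\Sigma_{ij}|\Big).
$$
Their second moments are $O_P(n^{3+\varepsilon})$, by $|\widehat e^\top Z^*|\le Cn$, (3.1) and (C.3) below. The linear term is thus $O_P\{(n^{3+\varepsilon}/B)^{1/2}\}$, which is $o_P(n)$ for $\varepsilon<c$.

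## 5. Discussion

Under the stated recruitment conditions, biased-coin minimization supports the same kind of inference as complete randomization. The difference in means is approximately normal without an outcome model, and one computable interval serves both the sample and the population effect. This remains true when a typical centre contributes only a bounded number of participants.

The results have limits. Each factor must have either a fixed number of levels or levels of bounded expected size. We do not cover the intermediate case in which the number and the size of the centres both diverge. Nor do we cover the dense high-dimensional features that Tao and Zhang (2026) also consider, or unequal allocation. The quadratic form of the criterion is used only in Lemma A.1, so an extension to the range criterion would require that drift estimate. Finally, the constants are not explicit, and we have not studied finite-sample accuracy numerically.

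## Appendix A. Regeneration of the ordinary imbalances

Constants may change from line to line. They depend only on the fixed quantities in Section 3 and on any exponents $r$ and $\varepsilon$ in use.

To avoid end effects, append infinitely many participants with independent uniform strata and with sparse levels that occur nowhere else. Replace $L_0$ by $L_0+J$ and $\pi_0$ by $\min(\pi_0,J^{-J})$. Then (R1) holds for all $i\ge0$. We use (R2) only for levels that have already occurred, and for these it holds trivially beyond $n$.

### A.1 Drift

**Lemma A.1.** *There are $\theta>0$, $\rho\in(0,1)$ and $K_0\ge1$ such that, for every $i$ and every positive multiple $L$ of $L_0$,*
$$
E\big(e^{\theta\|U_{i+L}\|}\mid X_1,\ldots,X_i,Z_1,\ldots,Z_i\big)\le\rho e^{\theta\|U_i\|}+K_0.
$$

*Proof.* Let $\bar a=\max_s\|a(s)\|$. On the span of the vectors $a(s)$, we have $\max_s|\langle u,a(s)\rangle|\ge c_0\|u\|$ for some $c_0>0$.

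Condition on the history up to $i$, and suppose $u=U_i\ne0$. Put $h_j=\langle u,a(S_j)\rangle$ for $i<j\le i+L_0$. Concavity of the square root gives
$$
\|U_{i+L_0}\|-\|u\|\le\frac{\sum_jh_jZ_j}{\|u\|}+\frac{(L_0\bar a)^2}{2\|u\|}.
$$

Call $j$ *crowded* if one of its sparse levels has already occurred more than $K$ times. Each factor has at most $n/K$ such levels. By (R2), participant $j$ is crowded with conditional probability at most $F\lambda/K$.

If $j$ is not crowded, then $|\Lambda_j-h_j|\le K_1:=L_0\bar a^2+K\sum_fw'_f$. Considering separately whether $|h_j|\ge K_1+x_0$, we obtain in all cases
$$
h_j\{2g(\Lambda_j)-1\}\le-\beta|h_j|+2(K_1+x_0)+2\bar a\|u\|\,\mathbf 1(j\text{ is crowded}).
$$
By (R1), $E\sum_j|h_j|\ge\pi_0c_0\|u\|$. Hence the expected change in norm is at most
$$
-\beta\pi_0c_0+2\bar aL_0F\lambda/K+C_K/\|u\|.
$$
Choose $K$ large. The expected change is then at most $-\beta\pi_0c_0/2$ outside a fixed ball.

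The change is always bounded in absolute value by $L_0\bar a$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ now gives the result for $L=L_0$ and small $\theta$. Iteration gives it for all multiples, with a constant independent of $L$. ∎

### A.2 A synchronizing construction

Put $K_*=32K_0/(1-\rho)$. Let $\mathbb L$ be the integer lattice generated by the vectors $a(s)$, and let
$$
\mathcal B=\{u\in\mathbb L:e^{\theta\|u\|}\le K_*\}.
$$
This set is finite. In each coset of $2\mathbb L$ that meets $\mathcal B$, fix a representative $u^*$. Write each $u\in\mathcal B$ as
$$
u=u^*+2\sum_sc_s(u)a(s),\qquad c_s(u)\in\mathbb Z,
$$
and choose an integer $\nu\ge1$ bounding all $|c_s(u)|$.

Divide the participants into consecutive blocks of length $L=2\nu L_0$, and let $m=\lceil n/L\rceil$. Call a block *rich* if every stratum occurs in it at least $2\nu$ times. By (R1), a block is rich with conditional probability at least $\pi_0^{2\nu}$.

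For a rich block, fix a sign pattern $z^0$ with at least $\nu$ signs of each kind in each stratum. For $u\in\mathcal B$, obtain $z(u)$ from $z^0$ by reversing $c_s(u)$ plus signs in stratum $s$, or $-c_s(u)$ minus signs if $c_s(u)<0$. Summing over the block gives
$$
u+\sum_iz_i(u)a(S_i)=u^*+\sum_iz_i^0a(S_i). \tag{A.1}
$$
The coset of $U_i$ is $\sum_{j\le i}a(S_j)+2\mathbb L$, which does not depend on the assignments. Thus (A.1) sends all attainable starting states in $\mathcal B$ to a single state. If the block is not rich or $u\notin\mathcal B$, let $z(u)$ consist of plus signs.

Given $X$ and the earlier assignments, let $p$ be the law of the signs in block $b$, and let $u$ be the value of $U$ at its start. Every pattern has probability at least $\eta=g_0^L$. Generate the block from one uniform variable $\omega_b$ on $[0,1]$ as follows:

- If $\omega_b\le\eta$, use $z(u)$.
- Otherwise use $(\omega_b-\eta)/(1-\eta)$ to sample by inversion from the law $\{p(z)-\eta\mathbf 1(z=z(u))\}/(1-\eta)$.

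With independent inputs $\omega=(\omega_b)$, independent of $X$, the resulting path $Z(\omega)$ has the law of the design. The signs in a block depend only on its input, its baseline profiles, the starting value of $U$, and the starting imbalances of the sparse levels occurring in it.

### A.3 Systems of paths

Attach six independent uniform variables to every block, independently of $X$. A *system* is a collection of at most 16 paths on the same baseline sequence. In each block, each path uses one of the six variables, chosen by a deterministic rule.

Let $\mathcal F_b$ be generated by the profiles and uniform variables of the first $b$ blocks, and put
$$
\Psi_b=\sum_{\text{paths}}e^{\theta\|U_{bL}\|}.
$$
Then $1\le\Psi_{b+1}\le C\Psi_b$, and Lemma A.1 gives
$$
E(\Psi_{b+1}\mid\mathcal F_b)\le\rho\Psi_b+16K_0. \tag{A.2}
$$

Call block $b$ a *meeting* if it is rich, $\Psi_{b-1}\le K_*$, and all six of its uniform variables are at most $\eta$. At the end of a meeting, all paths have the same value of $U$ and $\Psi_b\le C$. Their sparse imbalances may still differ. Let $\tau_b\ge1$ be the number of blocks after $b$ up to and including the next meeting.

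**Lemma A.2.** *For some $\rho_*<1$ and all $b,t\ge0$,*
$$
E\{\Psi_{b+t}\mathbf 1(\tau_b>t)\mid\mathcal F_b\}\le C\rho_*^t\Psi_b.
$$
*In particular, $P(\tau_b>t\mid\mathcal F_b)\le C\rho_*^t\Psi_b$.*

*Proof.* When $\Psi_b\le K_*$, the next block is a meeting with probability at least $c_1=\pi_0^{2\nu}\eta^6$. Put $D=32K_0/c_1$. By (A.2),
$$
E\{(\Psi_{b+1}+D)\mathbf 1(\tau_b>1)\mid\mathcal F_b\}\le
\begin{cases}
\rho\Psi_b+(1-c_1/2)D,&\Psi_b\le K_*,\\[2pt]
\frac{1+\rho}2\Psi_b+D,&\Psi_b>K_*.
\end{cases}
$$
Both expressions are at most $\rho_*(\Psi_b+D)$ for a fixed $\rho_*<1$. Iteration completes the proof. ∎

## Appendix B. Propagation of perturbations

### B.1 Clusters

Cut the sequence after each meeting, and call the pieces *epochs*. We consider the epochs that intersect the first $m$ blocks, of which there are at most $n$. Levels of different sparse factors are regarded as distinct.

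The *cluster* $\mathcal C_k$ of block $k$ contains the epoch of $k$. Recursively, it also contains every later epoch that shares a sparse level with an earlier epoch of $\mathcal C_k$.

**Lemma B.1.** *If two paths of a system use the same inputs except in block $k$, their assignments agree outside $\mathcal C_k$.*

*Proof.* Use induction over epochs. In an epoch outside $\mathcal C_k$, the two paths start from the same $U$ and use the same inputs. Its sparse levels have previously occurred only outside $\mathcal C_k$, where the paths agree by induction. Their starting imbalances are therefore equal, and the construction gives the same signs throughout the epoch. ∎

### B.2 Size and interaction of clusters

Fix three blocks $k_1,k_2,k_3\le m$, not necessarily distinct, and call them *sources*. An epoch is *affected* if it belongs to one of their clusters. Let $N$ be the number of participants $i\le n$ in affected epochs. Call the sources *linked* if the intersection graph of their three clusters is connected.

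**Lemma B.2.** *For every integer $r\ge1$ and every $\varepsilon>0$, we have $EN^r\le Cn^\varepsilon$, uniformly over systems and sources. Moreover,*
$$
\sum_{k_1,k_2,k_3\le m}E\{N^r\mathbf 1(\text{the sources are linked})\}\le Cn^{1+\varepsilon}, \tag{B.1}
$$
*where a different system may be used for each triple.*

*Proof. Step 1: size.* Let $\ell=\lceil\log^2n\rceil$, and let $G_e$ be the event that each of the first $e$ epochs has at most $\ell$ blocks. Every epoch starts with $\Psi\le C$. By Lemma A.2, $P(G_n^c)$ decays faster than any power of $n$.

Consider an epoch starting after block $b$, and suppose that at most $y$ earlier blocks are affected. Let $E_t$ be the event that block $b+t$ shares a sparse level with those blocks. By (R2),
$$
P(E_t\mid\mathcal F_{b+t-1})\le Cy/n.
$$
On $\{\tau_b\ge t\}$, Lemma A.2 gives
$$
E(\tau_b^r\mid\mathcal F_{b+t})\le Ct^r\Psi_{b+t}\le Ct^r\Psi_{b+t-1}.
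$$
A union bound and a second use of Lemma A.2 yield
$$
E\Big\{\tau_b^r\mathbf 1\Big(\bigcup_{t\le\tau_b}E_t\Big)\Bigm|\mathcal F_b\Big\}
\le\frac{Cy}n\sum_{t\ge1}t^rE\{\Psi_{b+t-1}\mathbf 1(\tau_b\ge t)\mid\mathcal F_b\}
\le\frac{Cy}n. \tag{B.2}
$$

Let $y_e$ be $3\ell$ plus the number of blocks in those of the first $e$ epochs that are affected and contain no source. On $G_e$, this bounds the number of affected blocks so far. For $y,t\ge1$ we have $(y+t)^r\le y^r+2^ry^{r-1}t^r$. Hence (B.2) implies
$$
E(y_{e+1}^r\mathbf 1_{G_{e+1}})\le(1+C/n)\,E(y_e^r\mathbf 1_{G_e}),
$$
and so $E(y_n^r\mathbf 1_{G_n})\le C\ell^r$ for every $r$.

Fix $\varepsilon'>0$, and let $G=G_n\cap\{y_n\le n^{\varepsilon'}\}$. By Markov's inequality, $P(G^c)$ decays faster than any power of $n$. Since $N\le n$ always and $N\le Ln^{\varepsilon'}$ on $G$, the first assertion follows. The event $G^c$ also contributes only $O(1)$ to (B.1).

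*Step 2: linking requires coincidences.* Call $(i,f)$ a *contact* if the level $C_{if}$ occurs in an affected epoch preceding the epoch of $i$. Regard each contact and each of the three sources as a separate *mark*.

We claim that if the sources are linked, then either one epoch contains at least three marks, or two epochs each contain at least two.

Scan the epochs in order. Start with the three sources in separate classes, and merge classes when their clusters share an epoch. At each stage, the clusters that have already contained a given level all belong to one class. Indeed, once a cluster contains that level, it contains every later epoch in which the level occurs.

Each mark in the current epoch is therefore associated with a single class. A cluster can enter the epoch only through a mark associated with its class. An epoch with $h$ marks thus reduces the number of classes by at most $\max(h-1,0)$. Linking requires a total reduction of two, which proves the claim.

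*Step 3: counting coincidences.* Call a contact *early* if at most $n^{\varepsilon'}$ blocks are affected before its epoch begins. On $G$, every contact is early.

Condition on all the uniform variables and reveal the profiles in order. Before $X_i$ is revealed, the completed affected epochs and their levels are known. By (R2) and successive conditioning, any $t$ specified distinct pairs $(i,f)$ are all early contacts with probability at most
$$
(\lambda Ln^{\varepsilon'-1})^t. \tag{B.3}
$$
This bound holds for every system and every choice of sources.

On $G$, Step 2 provides $u\in\{1,2\}$ groups with $u+2$ marks in total, each group lying within $\ell$ consecutive blocks. Suppose that $t\le4$ of these marks are contacts. The marks can be placed in at most $Cn^u\ell^2$ ways. They include $u+2-t$ sources, and the remaining sources can be placed in at most $n^{1-u+t}$ ways. By (B.3),
$$
\sum_{k_1,k_2,k_3}P(G\text{ and the sources are linked})
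\le C\sum_{t=0}^4n^{1+t}\ell^2n^{t(\varepsilon'-1)}
\le C\ell^2n^{1+4\varepsilon'}.
$$
Multiplying by $(Ln^{\varepsilon'})^r$ and taking $\varepsilon'$ small proves (B.1). ∎

## Appendix C. Design-based results

### C.1 Proof of Theorem 3.1

We use two standard facts.

- The Efron–Stein inequality states that $\operatorname{Var}h\le\frac12\sum_kE(h-h^{(k)})^2$. Here $h$ is a function of independent variables, and $h^{(k)}$ is obtained by resampling the $k$th (Steele, 1986).
- The distance $d_{\rm W}\{\mathcal L(R),N(0,1)\}$ is at most the supremum of $|E\{\varphi'(R)-R\varphi(R)\}|$ over $\|\varphi'\|_\infty\le1$ and $\|\varphi''\|_\infty\le2$ (Chen et al., 2011, Lemma 2.4).

By homogeneity, assume $\|q\|_\infty=1$. Write $E_X$ and $\operatorname{Var}_X$ for moments given $X$. Let $\omega'$ be an independent copy of $\omega$. Obtain $\omega^j$ by replacing coordinate $j$ with that of $\omega'$, and $\omega^{[j]}$ by replacing the first $j$ coordinates. For a function $h$ of the inputs, define
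$$
\partial_jh=h(\omega)-h(\omega^j),\qquad
\widetilde\partial_jh=h(\omega^{[j-1]})-h(\omega^{[j]}).
$$
Telescope $h_2(\omega)-h_2(\omega')$, and exchange $\omega_j$ with $\omega'_j$ in the $j$th term. This gives Chatterjee's identity
$$
\operatorname{Cov}_X(h_1,h_2)=\tfrac12\sum_{j=1}^mE_X(\partial_jh_1\,\widetilde\partial_jh_2). \tag{C.1}
$$

Put $T=\frac12\sum_j\partial_jW\,\widetilde\partial_jW$, so that $E_XT=\sigma^2$. Apply (C.1) with $h_1=\varphi(W/\sigma)$ and $h_2=W/\sigma$. The variables $\partial_jW$ and $\widetilde\partial_jW$ have the same law. Taylor's theorem and Hölder's inequality therefore give
$$
d_{\rm W}\{\mathcal L(W/\sigma\mid X),N(0,1)\}\le\frac{(\operatorname{Var}_XT)^{1/2}}{\sigma^2}+\frac{\sum_jE_X|\partial_jW|^3}{2\sigma^3}. \tag{C.2}
$$

Let $R_1$ and $R_2$ be the suprema over $\|q\|_\infty\le1$ of $\operatorname{Var}_XT$ and $\sum_jE_X|\partial_jW|^3$, respectively. Lemma B.1 gives $|\partial_jW|\le2N$ for every such $q$, in any system that contains the two paths and has $j$ as a source. Thus $ER_2\le Cn^{1+\varepsilon}$ by Lemma B.2.

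To bound $R_1$, let $\zeta_{jk}$ be the change in $\partial_jW\,\widetilde\partial_jW$ when the pair $(\omega_k,\omega'_k)$ is resampled. The Efron–Stein inequality gives
$$
\operatorname{Var}_XT\le\tfrac18\sum_{k,j,j'}E_X|\zeta_{jk}\zeta_{j'k}|.
$$
Each term involves at most 16 paths. Take these as a system with sources $k,j,j'$. Then $|\zeta_{jk}|\le8N^2$.

Suppose that $\mathcal C_j\cap\mathcal C_k=\varnothing$, and apply Lemma B.1. For $i\notin\mathcal C_j$, the difference $\partial_jZ_i$ vanishes both before and after resampling. For $i\in\mathcal C_j$, resampling changes neither of the two signs in $\partial_jZ_i$. The same holds for $\widetilde\partial_jZ_i$, so $\zeta_{jk}=0$.

It follows that, for all $q$,
$$
|\zeta_{jk}\zeta_{j'k}|\le64N^4\mathbf 1(k,j,j'\text{ are linked}).
$$
Lemma B.2 yields $ER_1\le Cn^{1+\varepsilon}$.

Finally, $\sigma^2\le\sum_jE_X(\partial_jW)^2\le n+R_2$. Both inequalities in (3.1) now follow from (C.2) with
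$$
nH_n=\{R_1(n+R_2)\}^{1/2}+n+R_2.
$$
The Cauchy–Schwarz inequality gives $EH_n\le Cn^\varepsilon$. ∎

Corollary 3.4 follows by applying (3.1) to $Z^*$ with the data held fixed. Wasserstein convergence to the normal law implies uniform convergence of distribution functions.

### C.2 Row sums of the assignment covariance

Let $\mathcal I_k=\{i\le n:\partial_kZ_i\ne0\}$ and $\widetilde{\mathcal I}_k=\{i\le n:\widetilde\partial_kZ_i\ne0\}$. Define
$$
r_i=\sum_j|\Sigma_{ij}|,\qquad
s_i=\sum_kE_X\{\mathbf 1(i\in\mathcal I_k)(|\mathcal I_k|+|\widetilde{\mathcal I}_k|)\}.
$$
We claim that
$$
1\le r_i\le2s_i,\qquad E\sum_is_i^3\le Cn^{1+\varepsilon}. \tag{C.3}
$$
The first statement follows from $\Sigma_{ii}=1$ and from (C.1) applied to $Z_i$ and $Z_j$.

For the second, expand $s_i^3$ using three independent copies of $(\omega,\omega')$ on the same baseline sequence. The term indexed by $(k_1,k_2,k_3)$ involves a system of 12 paths. By Lemma B.1, it vanishes unless $i$ belongs to all three clusters, and it is at most $(2N)^3$. Its sum over $i$ is therefore at most $8N^4$ when the sources are linked, and zero otherwise. Lemma B.2 proves the claim.

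### C.3 Proof of Theorem 3.2

Since $\sum_ie_i(a)=0$, on $\{n_0n_1>0\}$ we have
$$
\bar Y_1-\bar Y(1)=\frac{W\{e(1)\}}{2n_1},\qquad
\bar Y_0-\bar Y(0)=-\frac{W\{e(0)\}}{2n_0}.
$$
The variance bound in (3.1) gives $2n_a=n+O_P(n^{1/2+\varepsilon})$ and $W\{e(a)\}=O_P(M_nn^{1/2+\varepsilon})$. Therefore
$$
\tfrac n2(\widehat\Delta-\Delta_n)=W(\bar e)+o_P(\sqrt n). \tag{C.4}
$$
Writing $\sigma=\sigma(\bar e)$, Theorem 3.1 also gives
$$
\begin{aligned}
d_{\rm W}\big(\mathcal L\{W(\bar e)\mid\mathcal O_n\},N(0,\sigma^2)\big)
&\le\min\{2\sigma,\;nH_nM_n^3/\sigma^2\}\\
&\le2(nH_n)^{1/3}M_n=o_P(\sqrt n).
\end{aligned} \tag{C.5}
$$
This proves the normal approximation.

Let $V^\circ$ be (2.1) with $e_i(A_i)$ in place of $\widehat e_i$. By (2.2), its $(i,j)$ term has conditional mean $\Sigma_{ij}\bar e_i\bar e_j$ for $i\ne j$. Its $i$th diagonal term has conditional mean $\bar e_i^{\,2}+\delta_i^2/4$. Hence $E(V^\circ\mid\mathcal O_n)=v_n$.

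Changing the single sign $Z_i$ changes $V^\circ$ by at most $CM_n^2r_i$. The Efron–Stein and Cauchy–Schwarz inequalities, followed by (C.3), give
$$
\operatorname{Var}(V^\circ\mid\mathcal O_n)
\le CM_n^4\sum_kE_X\Big(\sum_{i\in\mathcal I_k}r_i\Big)^2
\le CM_n^4\sum_ir_i^2s_i=o_P(n^2).
$$
Also, $\max_i|\widehat e_i-e_i(A_i)|=O_P(M_nn^{-1/2+\varepsilon})$, so
$$
|\widehat V-V^\circ|=O_P\Big(M_n^2n^{-1/2+\varepsilon}\sum_ir_i\Big)=o_P(n).
$$
Thus $\widehat V=v_n+o_P(n)$.

If $v_n\ge cn$ with probability tending to one, then $\widehat V/v_n\to1$ in probability. By (C.4) and (C.5), the conditional law of the studentized estimator is then within $o_P(1)$ of $N(0,\sigma^2/v_n)$ in $d_{\rm BL}$. The ratio $\sigma^2/v_n$ is at most one, and it tends to one when $\sum_i\delta_i^2=o_P(n)$. Both coverage statements follow. ∎

## Appendix D. Proof of Theorem 3.3

### D.1 Concentration of the conditional variance

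Assume $|q_i|\le1$. Let $\xi_b$ consist of the profiles and scores in block $b$, with score zero beyond $n$. Write $\sigma^2(\xi)$ and $T(\xi)$ for the resulting quantities.

Changing one profile can change the coset of $U_i$ permanently. We therefore couple baseline sequences so that the coset is restored. For $k\le m$, construct $\xi'$ as follows:

- Before block $k$, it agrees with $\xi$.
- From block $k$ onward, it uses an independent copy of $\xi$, up to the first block $k'\ge k$ at whose end all stratum counts have the same parities in both sequences.
- After block $k'$, it again agrees with $\xi$.

Under independent sampling, (R1) bounds every stratum probability below. The two parity vectors always differ in an even number of coordinates, and $L\ge J$. Each block therefore removes the difference with probability bounded below, so $k'-k$ has a geometric tail.

After block $k$, the choice between a fresh block and the original block depends only on earlier blocks. Given $\xi_1,\ldots,\xi_k$, the blocks $\xi'_k,\xi'_{k+1},\ldots$ are thus independent and have their original laws. Hence
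$$
E\{\sigma^2(\xi')\mid\xi_1,\ldots,\xi_k\}=E\{\sigma^2(\xi)\mid\xi_1,\ldots,\xi_{k-1}\}.
$$
Orthogonality of martingale differences and Jensen's inequality now give
$$
\operatorname{Var}\sigma^2(\xi)\le\sum_kE\{\sigma^2(\xi)-\sigma^2(\xi')\}^2\le\sum_kE\{T(\xi)-T(\xi')\}^2, \tag{D.1}
$$
where the two values of $T$ use the same uniform inputs.

Allow the paths of a system to use either baseline sequence, with $k$ among the sources. Declare that no block from $k$ to $k'$ is a meeting, and count a level as occurring in an epoch if it occurs in either sequence. Outside these blocks the cosets agree, so meetings still synchronize all paths.

Every difference between $\xi$ and $\xi'$ lies in the epoch of $k$. The proof of Lemma B.1 therefore remains valid. It also shows that two paths with the same inputs but different sequences agree outside $\mathcal C_k$.

Lemma B.2 remains valid after the following changes to its proof.

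1. The epoch of $k$ consists of a part before $k$, the blocks from $k$ to $k'$, and the wait for a meeting after $k'$. Lemma A.2 applies before $k$ and after $k'$, and $\sup_bE\Psi_b<\infty$ by (A.2). A union bound over $k'\le k+\ell$ shows that this epoch has at most $4\ell$ blocks, except with probability smaller than any power of $n$. We replace $\ell$ by $4\ell$.
2. The recursion for $y_e$ concerns only epochs without a source, in which the two sequences coincide. Earlier affected blocks carry at most twice as many levels, which changes only the constant in (B.2).
3. Contacts may also be made by participants in the independent copy. Revealing both sequences in order preserves (B.3) with $2L$ in place of $L$, and doubles the number of possible positions for each contact.

Now let $\zeta_{jk}$ be the change in $\partial_jW\,\widetilde\partial_jW$ when $\xi$ is replaced by $\xi'$. Both the scores and the corresponding signs agree outside $\mathcal C_k$. As in Appendix C.1,
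$$
|\zeta_{jk}\zeta_{j'k}|\le64N^4\mathbf 1(k,j,j'\text{ are linked}).
$$
Expanding the square in (D.1) and applying (B.1) gives $\operatorname{Var}\sigma^2(q)\le Cn^{1+\varepsilon}$.

Since $E\sigma^2(q)=\operatorname{Var}W(q)$, the normal limit in part (a) follows from Theorem 3.1.

### D.2 The population average effect

Put $Q_i=\{Y_i(1)+Y_i(0)\}/2$ and $q_i=Q_i-EQ_i$. Given $X$, these scores are independent. Since $\Sigma$ is positive semidefinite with unit diagonal,
$$
E\sigma^2(q)\ge\sum_iE\operatorname{Var}(Q_i\mid X_i)\ge cn/4.
$$

The vector $\bar e-q$ is constant, with entries $O_P(n^{-1/2})$. As $\sigma(\cdot)$ is a norm, (3.1) and part (a) give $\sigma^2(\bar e)=E\sigma^2(q)+o_P(n)$. Define the deterministic quantity
$$
v_n^*=E\sigma^2(q)+\tfrac n4\operatorname{Var}\{Y_i(1)-Y_i(0)\}.
$$
Theorem 3.2 and the law of large numbers give $\widehat V/v_n^*\to1$ in probability.

By (C.4),
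$$
\tfrac n2(\widehat\Delta-\Delta)=W(\bar e)+\tfrac12\sum_i\{Y_i(1)-Y_i(0)-\Delta\}+o_P(\sqrt n).
$$
Divide by $\sqrt{v_n^*}$. By (C.5), the characteristic function of the first term, given $\mathcal O_n$, is
$$
\exp\{-t^2E\sigma^2(q)/(2v_n^*)\}+o_P(1).
$$
The second term is $\mathcal O_n$-measurable and is a sum of independent centered variables of size $O(n^{-1/2})$. Its characteristic function is
$$
\exp\big[-t^2\{v_n^*-E\sigma^2(q)\}/(2v_n^*)\big]+o(1).
$$
By bounded convergence, the characteristic function of their sum tends to $e^{-t^2/2}$. Slutsky's theorem proves part (b). ∎

## References

Aronow, P. M. and Samii, C. (2017). Estimating average causal effects under general interference, with application to a social network experiment. *Annals of Applied Statistics* 11, 1912–1947.

Athreya, K. B. and Ney, P. (1978). A new approach to the limit theory of recurrent Markov chains. *Transactions of the American Mathematical Society* 245, 493–501.

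Chatterjee, S. (2008). A new method of normal approximation. *Annals of Probability* 36, 1584–1610.

Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method*. Springer.

Chen, L. H. Y. and Röllin, A. (2010). Stein couplings for normal approximation. arXiv:1003.6039.

Efron, B. (1971). Forcing a sequential experiment to be balanced. *Biometrika* 58, 403–417.

Hu, F. and Zhang, L.-X. (2020). On the theory of covariate-adaptive designs. arXiv:2004.02994.

Hu, Y. and Hu, F. (2012). Asymptotic properties of covariate-adaptive randomization. *Annals of Statistics* 40, 1794–1815.

Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. *Journal of the American Statistical Association* 112, 1759–1769.

Li, X. and Zhao, A. (2026). Design-based theory for causal inference from adaptive experiments. arXiv:2602.21998.

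Ma, W., Hu, F. and Zhang, L.-X. (2015). Testing hypotheses of covariate-adaptive randomized clinical trials. *Journal of the American Statistical Association* 110, 669–680.

Ma, W., Li, P., Zhang, L.-X. and Hu, F. (2024). A new and unified family of covariate adaptive randomization procedures and their properties. *Journal of the American Statistical Association* 119, 151–162.

Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in *Statistical Science* 5 (1990), 465–472.

Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* 43, 309–318.

Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. *Biometrics* 31, 103–115.

Sengupta, S., Khamaru, K., Ghosh, S. and Dasgupta, T. (2025). Design stability in adaptive experiments: implications for treatment effect estimation. arXiv:2510.22351.

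Steele, J. M. (1986). An Efron–Stein inequality for nonsymmetric statistics. *Annals of Statistics* 14, 753–758.

Tao, Y. and Zhang, L.-X. (2026). Theoretical properties of covariate-adaptive randomization with a diverging number of covariates. arXiv:2608.13442.

Xin, J., Liu, H. and Ma, W. (2024). Inference under covariate-adaptive randomization with many strata. arXiv:2405.18856.

Ye, T., Yi, Y. and Shao, J. (2022). Inference on the average treatment effect under minimization and other covariate-adaptive randomization methods. *Biometrika* 109, 33–47.

Zhao, Z., Song, Y., Jiang, W. and Tu, D. (2024). Consistent covariances estimation for stratum imbalances under minimization method for covariate-adaptive randomization. *Scandinavian Journal of Statistics* 51, 861–890.
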